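\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SD}{S^{\D}}
\DeclareMathOperator*{\colim}{colim}

\title[Kihara's model structure]{A short construction of Kihara's model structure on diffeological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kihara showed that diffeological spaces form a compactly generated model
category in which every object is fibrant and the weak equivalences are
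detected by smooth homotopy groups. We give a short, self-contained proof of
this theorem for the same three classes of maps. The key observation is that a
smooth map into the $p$-simplex is a plot of Kihara's diffeology exactly when
its barycentric coordinates are locally totally ordered by divisibility. With
this criterion, a smooth deformation of the simplex onto a horn can be given by
a single formula.
\end{abstract}

\maketitle

\section{Introduction}

Quillen's model categories \cite{Q} make the methods of homotopy theory
available in categories that have all limits and colimits. Smooth manifolds do
not form such a category, but they sit inside one, the category $\D$ of
diffeological spaces. Kihara \cite{K} constructed a model structure on $\D$ whose
weak equivalences are the maps inducing isomorphisms of smooth homotopy groups,
and later applied it to infinite-dimensional manifolds \cite{K2}. The purpose of
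this paper is to give a short proof of his theorem.

The difficulty lies in the choice of simplices. Christensen and Wu \cite{CW}
proposed using affine spaces, but Pavlov \cite{P} showed that this choice does
not yield a model structure on $\D$. Kihara defined a new diffeology on the
compact simplex by recursion on the dimension. Sections 3--8 of \cite{K}
establish its properties through a series of inductions involving cones, joins,
product neighborhoods of the open faces, and deformations assembled one stratum
at a time. Clough \cite[Section 7.1]{C} recovers Kihara's model structure from
one on differentiable sheaves, built on the same simplices, within the shape
theory of $\infty$-toposes. Haraguchi and Shimakawa \cite{HS} obtain a model
structure with the same weak equivalences by a different construction.

We keep Kihara's simplices and replace their recursive definition by a direct
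description of the plots. No result of \cite{K} is assumed. We use only the
elementary categorical properties of $\D$, the small object argument, and the
classical homotopy theory of simplicial sets.

\subsection{The category $\D$}

A \emph{diffeological space} is a set $X$ with a collection of maps $U\to X$,
called \emph{plots}, where $U$ runs over the open subsets of Euclidean spaces.
The collection must contain the constant maps, be closed under precomposition
with smooth maps, and contain every map that is locally a plot. A map is
\emph{smooth} if it carries plots to plots. A subset of $X$ becomes a
\emph{subspace} when given those plots of $X$ that take values in it, and an
\emph{embedding} is an isomorphism onto a subspace. Intervals, in particular
$I=[0,1]$, are regarded as subspaces of $\R$.

We use two standard facts; see \cite[Section 2]{CW} or \cite[Chapter 1]{IZ}.
\begin{itemize}
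\item[(1)] $\D$ is complete and cocomplete. Colimits are computed on underlying
sets, and a map into a colimit is a plot if and only if it locally comes from a
plot of one of the terms.
\item[(2)] $\D$ is cartesian closed. In particular, $-\times I$ preserves
colimits.
\end{itemize}

\subsection{The standard simplices}

Let
\[
\Delta^p=\Bigl\{(x_0,\dots,x_p)\in\R^{p+1}\ \Big|\ x_i\ge0,\ \sum x_i=1\Bigr\}.
\]
For $0\le i\le p$, define $\varphi_i\colon\Delta^{p-1}\times[0,1)\to\Delta^p$ by
\[
\varphi_i(y,t)=(ty_0,\dots,ty_{i-1},\,1-t,\,ty_i,\dots,ty_{p-1}).
\]

\begin{defn}[{\cite[Definition 1.2]{K}}]\label{def:simplex}
For $p\le1$, $\Delta^p$ is a subspace of $\R^{p+1}$. For $p\ge2$, it carries the
final diffeology for $\varphi_0,\dots,\varphi_p$. That is, its plots are the maps
locally of the form $\varphi_i(y,t)$, where $y$ is a plot of $\Delta^{p-1}$ and
$t$ is a plot of $[0,1)$.
\end{defn}

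We identify $\Delta^1$ with $I$ by the coordinate $x_1$. The \emph{boundary}
$\dot\Delta^p$ is the subspace on which some $x_i$ vanishes, and the \emph{horn}
$\Lambda^p_k$ is the subspace on which some $x_i$ with $i\ne k$ vanishes. Write
$\sS$ for the category of simplicial sets. Kihara isolates four properties of
these simplices, and we retain his numbering.

\begin{axiom}
The final topology on $\Delta^p$ for its plots is the Euclidean topology.
\end{axiom}

\begin{axiom}
Affine maps $\Delta^p\to\Delta^q$ are smooth.
\end{axiom}

Axiom 2 makes $\Delta^\bullet$ a cosimplicial object. It therefore gives the
\emph{singular complex} $\SD X=\D(\Delta^\bullet,X)$ and a left adjoint
$|\ |_\D\colon\sS\to\D$ to $\SD$.

\begin{axiom}
The map $|\dot\Delta[p]|_\D\to\Delta^p$ induced by the boundary inclusion is an
embedding.
\end{axiom}

\begin{axiom}
For $p\ge1$ and $0\le k\le p$, the simplex $\Delta^p$ deformation retracts
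smoothly onto $\Lambda^p_k$.
\end{axiom}

\subsection{The model structure}

The results to be proved are Theorems 1.3 and 1.4 of \cite{K}.

\begin{thm}[Kihara]\label{thm:model}
The category $\D$ has a compactly generated model structure in which
\begin{itemize}
\item[(1)] the weak equivalences are the maps that $\SD$ sends to weak
equivalences;
\item[(2)] the fibrations are the maps with the right lifting property against
all inclusions $\Lambda^p_k\to\Delta^p$, $p\ge1$, $0\le k\le p$;
\item[(3)] the cofibrations are the maps with the left lifting property against
all fibrations that are weak equivalences.
\end{itemize}
Every object is fibrant.
\end{thm}

The smooth homotopy groups $\pi^\D_p$ are recalled in Section
\ref{sec:homotopy}.

\begin{thm}[Kihara]\label{thm:groups}
There are bijections $\pi^\D_p(X,x)\cong\pi_p(\SD X,x)$ for $p\ge0$, natural in
the pointed diffeological space $(X,x)$. For $p\ge1$ they are group isomorphisms.
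\end{thm}

The new ingredients are the divisibility criterion for plots (Proposition
\ref{prop:plots}) and the formula \eqref{eq:H}. The criterion yields Axioms 1--3
in a few lines each. The formula settles Axiom 4 without induction: it carries
out simultaneously contractions of the kind performed one after another in
\cite[Sections 6 and 8]{K}. The passage from the axioms to Theorem
\ref{thm:model} is Quillen's standard argument, as in \cite[Section 9]{K}, except
that we check smallness directly on plots. For Theorem \ref{thm:groups} we use a
smooth version of the classical Moore path fibration, in place of the comparison
of models of spheres \cite[Theorem 3.2]{CW} used in \cite{K}.

Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:local}
describes the plots of $\Delta^p$. The axioms are verified in Sections
\ref{sec:123} and \ref{sec:4}, and the two theorems are proved in Section
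\ref{sec:proofs}.

\section{Diffeological spaces}\label{sec:prelim}

In this section we record two lemmas on colimits and fix our homotopical
terminology.

\subsection{Embeddings and colimits}

\begin{lem}\label{lem:embed}
{\rm(1)} A pushout of an embedding is an embedding.

{\rm(2)} If $X_0\to X_1\to\cdots$ are embeddings, so is each map
$X_n\to\colim_m X_m$.
\end{lem}

\begin{proof}
All the maps in question are injective.

(1) Let $A\subset B$ be a subspace. A plot of $X\cup_AB$ with values in $X$ comes
locally from a plot of $X$ or of $B$. In the second case that plot of $B$ takes
values in $A$. It is then a plot of $A$, and its image is a plot of $X$.

(2) A plot of the colimit with values in $X_n$ is locally a plot of some $X_m$
with $m\ge n$, and hence of its subspace $X_n$.
\end{proof}

Call a diffeological space $A$ \emph{compactly covered} if it is a finite union
of sets $P(C)$, where $P\colon U\to A$ is a plot and $C\subset U$ is compact.

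\begin{lem}\label{lem:small}
If $A$ is compactly covered and $X_0\to X_1\to\cdots$ are embeddings, then
$\colim_n\D(A,X_n)\to\D(A,\colim_nX_n)$ is bijective.
\end{lem}

\begin{proof}
Injectivity is clear. Let $f\colon A\to\colim_nX_n$ be smooth. For each of the
finitely many pairs $(P,C)$, the plot $fP$ locally takes values in some $X_n$. By
compactness, $f(A)\subset X_n$ for a single $n$. Lemma \ref{lem:embed}(2) shows
that $f$ is smooth as a map into $X_n$.
\end{proof}

\subsection{Homotopical notions}\label{sec:homotopy}

Fix a smooth function $\lambda\colon\R\to[0,1]$ that equals $0$ on
$(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$.

A \emph{homotopy} is a smooth map $X\times I\to Y$. Homotopies can be
concatenated after reparametrizing by $\lambda$, so homotopy is an equivalence
relation. A subspace $A\subset B$ is a \emph{deformation retract} if there is a
homotopy $H\colon B\times I\to B$ with $H(b,0)=b$, $H(b,1)\in A$, and $H(a,t)=a$
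for all $b\in B$, $a\in A$, and $t\in I$.

Following \cite[Chapter 5]{IZ} and \cite[Section 3.1]{CW}, let $\pi_0^\D(X)$ be
the set of smooth path components of $X$. Thanks to $\lambda$, it does not matter
whether paths are defined on $I$ or on $\R$. For pointed $(X,x)$, let
\[
\Omega X=\{\alpha\in C^\infty(\R,X)\mid \alpha(0)=\alpha(1)=x\},
\]
a subspace of the mapping space, based at the constant loop $c$. By definition
$\pi^\D_p(X,x)=\pi_0^\D(\Omega^pX)$. The product $[\alpha][\beta]$ in
$\pi_1^\D(X,x)$ is represented by
\begin{equation}\label{eq:product}
s\longmapsto
\begin{cases}
\alpha(\lambda(2s)),& s\le\frac12,\\
\beta(\lambda(2s-1)),& s\ge\frac12,
\end{cases}
\end{equation}
and for $p\ge1$ the group $\pi_p^\D(X,x)$ is $\pi_1^\D(\Omega^{p-1}X,c)$.

\section{The local structure of the standard simplex}\label{sec:local}

In this section we determine the plots of $\Delta^p$.

Let $u$ be a point of an open set $U\subset\R^n$. By a \emph{germ} we always mean
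the germ at $u$ of a \emph{nonnegative} smooth function. We write $a\mid b$ if
$b=ra$ for some germ $r$, and $a\sim b$ if $a\mid b$ and $b\mid a$. Divisibility
is a preorder. Every germ divides $0$. A germ that is positive at $u$ is a
\emph{unit} and divides every germ. Since $1+r$ is always a unit,
\begin{equation}\label{eq:sum}
a\mid b\quad\Longrightarrow\quad a+b\sim a.
\end{equation}
A finite family of germs is a \emph{chain} if any two members are comparable
under divisibility. Equivalently, it can be listed so that each member divides
the next. A chain remains a chain if we adjoin zeros or units, replace members by
equivalent germs, or multiply all members by one germ.

\begin{prop}\label{prop:plots}
A map $x=(x_0,\dots,x_p)\colon U\to\Delta^p$ is a plot if and only if the $x_i$
are smooth functions whose germs form a chain at every point of $U$.
\end{prop}

\begin{proof}
For $p\le1$ the chain condition is automatic, because one of the $x_i$ is a
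unit. Let $p\ge2$, and use induction on $p$.

A plot is locally $\varphi_i(y,t)$. Its coordinates are then the unit $1-t$ and
the chain $ty_0,\dots,ty_{p-1}$, so they form a chain.

Conversely, suppose that the $x_i$ form a chain at $u$. On a neighborhood of $u$
we can write
\begin{equation}\label{eq:chart}
x_{i_l}=a_l\,x_{i_{l-1}}\qquad(1\le l\le p),
\end{equation}
where $i_0,\dots,i_p$ is an ordering of the indices and the $a_l\ge0$ are smooth.
There $x_{i_0}$ divides $\sum x_i=1$, so $x_{i_0}>0$. Put $r_{i_1}=1$ and
$r_{i_l}=a_2\cdots a_l$ for $2\le l\le p$, and let $s=\sum_{j\ne i_0}r_j\ge1$.
The coordinates of $y=(r_j/s)_{j\ne i_0}$ form a chain at every point of the
neighborhood, so $y$ is a plot of $\Delta^{p-1}$. The function
$t=sx_{i_1}=1-x_{i_0}$ takes values in $[0,1)$, and $x=\varphi_{i_0}(y,t)$.
\end{proof}

\begin{rem}
The ratios $a_l$ in \eqref{eq:chart} are familiar from toric geometry. They are
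the affine coordinates on the permutohedral variety, obtained from projective
space by blowing up its coordinate subspaces (see, for example,
\cite[Section 3]{HW}). This interpretation is not used below.
\end{rem}

\section{Verification of Axioms 1--3}\label{sec:123}

Each of the first three axioms follows directly from Proposition
\ref{prop:plots}.

\begin{prop}[Axiom 1]\label{prop:ax1}
The space $\Delta^p$ is compactly covered, and the final topology for its plots
is the Euclidean topology.
\end{prop}

\begin{proof}
Given an ordering $i_0,\dots,i_p$ of the indices, consider the map
$\R^p\to\Delta^p$ defined by
\[
(x_{i_0}:x_{i_1}:\cdots:x_{i_p})=(1:v_1^2:v_1^2v_2^2:\cdots:v_1^2\cdots v_p^2).
\]
It is a plot by Proposition \ref{prop:plots}, and it maps $[0,1]^p$ onto the set
$\{x_{i_0}\ge\dots\ge x_{i_p}\}$. These finitely many sets cover $\Delta^p$. In
particular the final topology is compact. It refines the Euclidean topology,
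since plots have smooth coordinates. A continuous bijection from a compact space
to a Hausdorff space is a homeomorphism, so the two topologies agree.
\end{proof}

\begin{prop}[Axiom 2]\label{prop:ax2}
Every affine map $f\colon\Delta^p\to\Delta^q$ is smooth.
\end{prop}

\begin{proof}
We have $f(x)_j=\sum_if_{ji}x_i$ with constants $f_{ji}\ge0$. If the $x_i$ form a
chain, then by \eqref{eq:sum} each $f(x)_j$ is either zero or equivalent to one
of the $x_i$. Hence the $f(x)_j$ form a chain.
\end{proof}

For a subcomplex $K\subset\Delta[p]$, let $A_K\subset\Delta^p$ be the subspace
formed by the faces belonging to $K$. The subcomplexes $\dot\Delta[p]$ and
$\Lambda_k[p]$ give $\dot\Delta^p$ and $\Lambda^p_k$.

\begin{prop}[Axiom 3]\label{prop:ax3}
Restriction to faces gives a bijection
\[
\D(A_K,X)\cong\sS(K,\SD X),
\]
natural in $X$ and in the subcomplex $K$. Thus $|K|_\D\to\Delta^p$ is an
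embedding with image $A_K$.
\end{prop}

\begin{proof}
A simplicial map $K\to\SD X$ is a compatible family of smooth maps
$\Delta^n\to X$, one for each nondegenerate $n$-simplex of $K$. In other words,
it is a function $A_K\to X$ that is smooth on each face. It therefore suffices to
show that every plot $x$ of $A_K$ comes locally from a plot of a face in $K$.

Take a neighborhood $V$ on which \eqref{eq:chart} holds, and let $n$ be the
largest number such that $x_{i_n}$ does not vanish identically on $V$. Then
$x(V)$ lies in the face spanned by $i_0,\dots,i_n$. At a point where
$x_{i_n}>0$, all of $x_{i_0},\dots,x_{i_n}$ are positive. So $A_K$ meets the
interior of this face, and the face belongs to $K$. Deleting the remaining
coordinates of $x|_V$ gives a plot of $\Delta^n$, by Proposition
\ref{prop:plots}.
\end{proof}

\section{Verification of Axiom 4}\label{sec:4}

\begin{prop}[Axiom 4]\label{prop:ax4}
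For $p\ge1$ and $0\le k\le p$, the horn $\Lambda^p_k$ is a deformation retract of
$\Delta^p$.
\end{prop}

Permutations of the coordinates are diffeomorphisms, so we take $k=0$. We shall
shrink groups of small coordinates to zero. To preserve the chain condition, the
groups that reach zero at a given point must be nested. This is arranged by bump
functions supported in the open stars of a barycentric subdivision.

For $w=(w_1,\dots,w_p)\in\R^p$, put $w_0=0$. For each nonempty
$T\subset\{1,\dots,p\}$, define a smooth function $\beta_T\colon\R^p\to[0,1]$ by
\[
\beta_T(w)=\prod_{i\in T}\ \prod_{j\in\{0,\dots,p\}\setminus T}
\lambda\bigl(p^2(w_i-w_j)\bigr).
\]

\begin{lem}\label{lem:beta}
{\rm(1)} If $\beta_T(w)>0$, then $w_i>0$ for all $i\in T$.

{\rm(2)} For fixed $w$, the sets $T$ with $\beta_T(w)>0$ are totally ordered by
inclusion.

{\rm(3)} If all $w_i\ge0$ and $\sum w_i=1$, then $\beta_T(w)=1$ for some $T$.
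\end{lem}

\begin{proof}
If $\beta_T(w)>0$, then $w_i>w_j$ whenever $i\in T$ and $j\notin T$. Taking $j=0$
gives (1). If two such sets $T,T'$ were incomparable, then $i\in T\setminus T'$
and $j\in T'\setminus T$ would give $w_i>w_j>w_i$. This proves (2).

For (3), list $w_0,\dots,w_p$ in increasing order. The list begins at $0$ and ends
at a number $\ge1/p$, so one of its $p$ gaps has length at least $1/p^2$. Let $T$
consist of the indices above that gap.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ax4}]
\emph{Step 1: The formula.}
A \emph{weight} for $x\in\Delta^p$ is a pair $(w,m)\in\R^p\times\R$ such that
\[
w_i\ge0,\qquad \sum_{i=1}^pw_i=1,\qquad w_ix_i=m\quad(1\le i\le p).
\]
If $x\notin\Lambda^p_0$, there is exactly one weight, given by
$m=(\sum_{i\ge1}1/x_i)^{-1}>0$ and $w_i=m/x_i$. If $x\in\Lambda^p_0$, then $m=0$,
and $w$ can be any probability vector supported on $\{i\ge1\mid x_i=0\}$.

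For $x\in\Delta^p$ and $t\in I$, choose a weight for $x$ and set
\begin{equation}\label{eq:H}
\begin{gathered}
y_0=x_0+tm,\qquad
y_i=x_i\prod_{T\ni i}\bigl(1-t\beta_T(w)\bigr)\quad(1\le i\le p),\\
H(x,t)=\frac{(y_0,\dots,y_p)}{y_0+\dots+y_p}.
\end{gathered}
\end{equation}
If $x\in\Lambda^p_0$, then $y=x$ whatever weight is chosen. Indeed $m=0$, and if
$x_i>0$ with $i\ge1$, then $w_i=0$, so that $\beta_T(w)=0$ for all $T\ni i$ by
Lemma \ref{lem:beta}(1). Also $y=x$ if $t=0$. In all other cases $y_0\ge tm>0$.

Thus $H\colon\Delta^p\times I\to\Delta^p$ is well defined, starts at the identity,
and fixes $\Lambda^p_0$ pointwise. By Lemma \ref{lem:beta}(3), some $y_i$ with
$i\ge1$ vanishes when $t=1$, so $H(x,1)\in\Lambda^p_0$. It remains to show that
$H$ is smooth.

\smallskip
\emph{Step 2: Smooth choice of weights.}
Let $(x,t)\colon U\to\Delta^p\times I$ be a plot, and work with germs at a point
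$u\in U$. Since $x_1,\dots,x_p$ is a chain, there is $j\ge1$ with $x_j=r_ix_i$ for
all $i\ge1$, where the $r_i$ are germs and $r_j=1$. Put
\[
s=\sum_{i=1}^pr_i\ge1,\qquad w_i=r_i/s,\qquad m=x_j/s.
\]
These are smooth functions, and they give a weight for $x$ at every point near
$u$. By Step 1 we may use them in \eqref{eq:H}, so the $y_i$ are smooth near $u$.
Note that $x_i\mid m$ for all $i\ge1$, and that $m\sim x_j$ is comparable with
$x_0$.

\smallskip
\emph{Step 3: The chain condition.}
The denominator in \eqref{eq:H} is a unit. By Proposition \ref{prop:plots}, it is
enough to show that $y_0,\dots,y_p$ is a chain.

Put $c_T=1-t\beta_T(w)$. Let $\cT$ be the collection of those $T$ with
$c_T(u)=0$, and let $M$ be its union. All other $c_T$ are units, and $\cT$ is
totally ordered by Lemma \ref{lem:beta}(2). For $i\in M$, the germ $w_i$ is a unit
by Lemma \ref{lem:beta}(1), so $x_i\sim m$. Hence, for $1\le i\le p$,
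\[
y_i\sim x_i\quad(i\notin M),\qquad\qquad
y_i\sim m\prod_{T\in\cT,\ T\ni i}c_T\quad(i\in M).
\]
The germs of the first kind form a chain and divide $m$. Those of the second kind
are multiples of $m$. They also form a chain, because the index sets of the
products are final segments of $\cT$. So $y_1,\dots,y_p$ is a chain.

Finally we compare $y_0=x_0+tm$ with these germs.
\begin{itemize}
\item If $x_0\mid m$, then $y_0\sim x_0$ by \eqref{eq:sum}. This is comparable
with the germs of the first kind and divides those of the second kind.
\item If $x_0=rm$, then $y_0=(r+t)m$ is a multiple of every germ of the first
kind. If $M$ is nonempty, then $t(u)=1$, so $y_0\sim m$ divides every germ of the
second kind.
\end{itemize}
In both cases $y_0,\dots,y_p$ is a chain.
\end{proof}

\section{Proofs of Theorems \ref{thm:model} and \ref{thm:groups}}\label{sec:proofs}

We use the following facts about simplicial sets \cite[Chapter I]{GJ}. A map is
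both a Kan fibration and a weak equivalence if and only if it has the right
lifting property against all $\dot\Delta[p]\to\Delta[p]$. Homotopy equivalences
are weak equivalences, and so are composites of infinite sequences of injective
weak equivalences. A Kan fibration has a natural long exact sequence of homotopy
groups.

\subsection{The singular functor}

Put
\[
\cI=\{\dot\Delta^p\to\Delta^p\mid p\ge0\},\qquad
\cJ=\{\Lambda^p_k\to\Delta^p\mid p\ge1,\ 0\le k\le p\}.
\]
As usual, a fibration or cofibration is \emph{trivial} if it is also a weak
equivalence.

\begin{lem}\label{lem:singular}
{\rm(1)} A smooth map $f$ is a fibration if and only if $\SD f$ is a Kan
fibration. It is a trivial fibration if and only if it has the right lifting
property against $\cI$.

{\rm(2)} For every $X$, the map $X\to *$ is a fibration, and $\SD X$ is a Kan
complex.

{\rm(3)} Smooth homotopy equivalences are weak equivalences.
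\end{lem}

\begin{proof}
(1) By Proposition \ref{prop:ax3}, lifting problems for $f$ against $\cI$ or
$\cJ$ are the same as lifting problems for $\SD f$ against boundary or horn
inclusions, respectively.

(2) Each horn is a retract of its simplex, by Proposition \ref{prop:ax4}.

(3) The functor $\SD$ preserves products, and the identity of $I$ defines a map
$\Delta[1]\to\SD I$. So $\SD$ takes homotopies to simplicial homotopies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

A \emph{sequential $\cI$-cell complex} is the composite $X_0\to\colim_nX_n$ of a
sequence in which each $X_n\to X_{n+1}$ is a pushout of a coproduct of maps in
$\cI$; similarly for $\cJ$.

\begin{lem}\label{lem:cell}
{\rm(1)} For a sequential $\cI$- or $\cJ$-cell complex, the map
$\colim_n\D(A,X_n)\to\D(A,\colim_nX_n)$ is bijective when $A$ is $\Delta^p$,
$\dot\Delta^p$, or $\Lambda^p_k$.

{\rm(2)} Sequential $\cJ$-cell complexes are weak equivalences.
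\end{lem}

\begin{proof}
(1) The maps $X_n\to X_{n+1}$ are embeddings by Lemma \ref{lem:embed}(1). The
space $A$ is a finite union of smooth images of simplices, so it is compactly
covered by Proposition \ref{prop:ax1}. Apply Lemma \ref{lem:small}.

(2) Since $-\times I$ preserves colimits, the deformations of Proposition
\ref{prop:ax4} on the attached simplices and the constant homotopy on $X_n$ glue
to a deformation of $X_{n+1}$ onto $X_n$. So each $\SD X_n\to\SD X_{n+1}$ is an
injective weak equivalence. By (1), $\SD(\colim_nX_n)=\colim_n\SD X_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The category $\D$ is complete and cocomplete. The two-out-of-three and retract
axioms follow at once from the definitions.

By Lemma \ref{lem:cell}(1), the sets $\cI$ and $\cJ$ are compact in the sense of
\cite[Section 15.1]{MP}. The small object argument given there provides two
functorial factorizations of any map $f$:
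\begin{itemize}
\item $f=qi$, where $i$ is a sequential $\cI$-cell complex and $q$ has the right
lifting property against $\cI$. By Lemma \ref{lem:singular}(1), $q$ is a trivial
fibration and $i$ is a cofibration.
\item $f=q'j$, where $j$ is a sequential $\cJ$-cell complex and $q'$ is a
fibration. The map $j$ has the left lifting property against all fibrations. By
Lemma \ref{lem:cell}(2), it is a trivial cofibration.
\end{itemize}

Cofibrations lift against trivial fibrations by definition. Let $f$ be a trivial
cofibration, and write $f=q'j$ as above. Then $q'$ is trivial by
two-out-of-three, so $f$ lifts against $q'$. This makes $f$ a retract of $j$, and
hence $f$ lifts against all fibrations.

Thus $\D$ is a model category. The compact sets $\cI$ and $\cJ$ detect the trivial
fibrations and the fibrations, so the structure is compactly generated
\cite[Definition 15.2.1]{MP}. All objects are fibrant by Lemma
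\ref{lem:singular}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:groups}}

Fix $(X,x)$. For $n\ge0$, let $P_n\subset C^\infty(\R,X)$ be the subspace of paths
that equal $x$ on $(-\infty,0]$ and are constant on $[n,\infty)$. Define
$e\colon P_n\to X$ by $e(\gamma)=\gamma(n)$, and put $F_n=e^{-1}(x)$. These maps
are compatible with the inclusions $P_n\subset P_{n+1}$, so they give a simplicial
map
\[
e\colon P=\bigcup_n\SD P_n\longrightarrow\SD X
\qquad\text{with fiber}\qquad F=\bigcup_n\SD F_n .
\]

If $\gamma\in P_n$ and $\delta\colon I\to X$ is a smooth path starting at
$e(\gamma)$, define $\gamma*_n\delta\in P_{n+1}$ by
\[
(\gamma*_n\delta)(s)=
\begin{cases}
\gamma(s),& s<n+\frac13,\\
\delta(\lambda(s-n)),& s>n.
\end{cases}
\]
The two formulas agree on the overlap of their open domains, so this operation is
smooth jointly in $\gamma$, $\delta$, and $s$. We have
$e(\gamma*_n\delta)=\delta(1)$, and $\gamma*_n\delta=\gamma$ if $\delta$ is
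constant.

\begin{lem}\label{lem:path}
{\rm(1)} The map $e\colon P\to\SD X$ is a Kan fibration.

{\rm(2)} The Kan complex $P$ is weakly contractible.

{\rm(3)} The inclusions $F\supset\SD F_1\subset\SD\Omega X$ are weak equivalences.
\end{lem}

\begin{proof}
(1) A map $\Lambda_k[p]\to P$ factors through some $\SD P_n$. By Proposition
\ref{prop:ax3}, a lifting problem thus consists of smooth maps
$\gamma\colon\Lambda^p_k\to P_n$ and $g\colon\Delta^p\to X$ with
$e\gamma=g|_{\Lambda^p_k}$. Let $H$ be the deformation of Proposition
\ref{prop:ax4}, and put $\delta_z(\tau)=g(H(z,1-\tau))$. Then
\[
\Delta^p\longrightarrow P_{n+1},\qquad z\longmapsto\gamma(H(z,1))*_n\delta_z
\]
lifts $g$. It extends $\gamma$, because $\delta_z$ is constant for
$z\in\Lambda^p_k$.

(2) Let $n\ge1$ and $\kappa(s)=n\lambda(s/n)$. Precomposition with
$(1-t)\,\mathrm{id}+t\kappa$ and then with $(1-t)\kappa$, for $t\in I$, contracts
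$P_n$ to the constant path. So every $\SD P_n$ is weakly contractible, and hence
so is $P$.

(3) For $n\ge1$, the inclusion $F_1\subset F_n$ has the homotopy inverse
$\gamma\mapsto\gamma(n\,\cdot)$. The homotopies on both spaces are given by
precomposition with $(1-t+tn)\,\mathrm{id}$. The inclusion $F_1\subset\Omega X$
has the homotopy inverse $\gamma\mapsto\gamma\circ\lambda$. Here both homotopies
are given by precomposition with $(1-t)\,\mathrm{id}+t\lambda$. Now apply Lemma
\ref{lem:singular}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Since $\Delta^1=I$, we have $\pi_0(\SD X)=\pi_0^\D(X)$. Lemma \ref{lem:path} and
the long exact sequence of $e$ give natural bijections
\begin{equation}\label{eq:shift}
\pi_p(\SD X,x)\cong\pi_{p-1}(F,c)\cong\pi_{p-1}(\SD\Omega X,c)\qquad(p\ge1),
\end{equation}
which are group isomorphisms for $p\ge2$. Iterating, we obtain
\[
\pi_p(\SD X,x)\cong\pi_1(\SD\Omega^{p-1}X,c)\cong\pi_0^\D(\Omega^pX)=\pi^\D_p(X,x).
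\]
It remains to check that \eqref{eq:shift} respects products when $p=1$. We
multiply loops in $\pi_1(\SD X,x)$ in the order in which they are traversed; for
the opposite convention, compose with inversion.

The group $\pi_1(\SD X,x)$ acts on the right on $\pi_0F$ by path lifting, and the
first bijection in \eqref{eq:shift} is the orbit map of $[c]$. Let
$\gamma\in F_n$ and $\alpha\in\Omega X$. Then
$\tau\mapsto\gamma*_n\alpha(\tau\,\cdot)$ is a $1$-simplex of $P$ that lies over
$\alpha|_I$ and runs from $\gamma$ to $\gamma*_n\alpha$. Hence the orbit map sends
\[
[\alpha|_I]\longmapsto[c*_0\alpha]=[\alpha\circ\lambda],\qquad
[\alpha|_I][\beta|_I]\longmapsto[(\alpha\circ\lambda)*_1\beta].
\]
By the proof of Lemma \ref{lem:path}(3), the class of $\gamma\in F_n$, $n\ge1$,
corresponds to that of $\gamma(n\,\cdot)$ in $\pi_0^\D(\Omega X)$. So the first
class above becomes $[\alpha]$, and the second becomes the class of the loop
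\eqref{eq:product}. The inverse of \eqref{eq:shift} is therefore
$[\alpha]\mapsto[\alpha|_I]$, and it is a homomorphism.
\end{proof}

\begin{cor}
A smooth map $f\colon X\to Y$ is a weak equivalence if and only if it induces a
bijection $\pi_0^\D(X)\to\pi_0^\D(Y)$ and isomorphisms
$\pi_p^\D(X,x)\to\pi_p^\D(Y,f(x))$ for all $p\ge1$ and all $x\in X$.
\end{cor}

\begin{proof}
Weak equivalences between Kan complexes are characterized by the same conditions
on simplicial homotopy groups. Apply Lemma \ref{lem:singular}(2) and Theorem
\ref{thm:groups}.
\end{proof}

\end{document}
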